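\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\pl}{\parallel}
\newcommand{\ve}{\varepsilon}

\title{Effects of turbulent strain on self-organized critical behavior:\\ Anisotropy survives in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Hwa--Kardar running sandpile advected by the isotropic Kazantsev--Kraichnan flow with the spectrum $\propto\delta(t-t')/k^{d+\xi}$. This model has been regarded as multiplicatively renormalizable, with four regimes of critical behavior and with isotropy restored at the Kolmogorov value $\xi=4/3$. We show that renormalization generates one more term, a sand current proportional to the longitudinal strain rate of the flow. Its coefficient vanishes at one loop and is calculated here in two loops. The extended model is renormalizable and has six regimes. The two new ones lie above the line $\xi=\ve$, where $\ve=4-d$. There the fluctuations of the surface are driven by the strain and not by the random influx of sand. For $\xi>\max(0,\ve)$ the pair correlation function decays as $r^{-2}$ for all $d$ and $\xi$ and has a universal angular dependence, which we find in closed form. The new exponents and the boundary $\xi=\ve$ are exact to all orders of the expansion in $\ve$ and $\xi$. Thus Kolmogorov turbulence restores isotropy in two dimensions but not in three.
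\end{abstract}

\section{Introduction.\label{sec:Int}}

Open systems with self-organized criticality (SOC) develop power-law correlations with no tuning of parameters~\cite{BTW,Pruessner}. A simple continuous model of this kind is the running sandpile of Hwa and Kardar (HK)~\cite{HK}. Real systems are often immersed in a moving fluid, so it is important to know which features of their scaling survive the motion.

We begin with the model. Let $h(t,{\bf x})$ be the height of the pile measured from its mean tilted profile, and let ${\bf n}$ be the unit vector along the tilt. The subscripts $\pl$ and $\perp$ mark components along and across ${\bf n}$. In an incompressible flow ${\bf v}(t,{\bf x})$ the HK equation reads
\begin{equation}
\nabla_t h=\nu_{\pl0}\partial_\pl^2h+\nu_{\perp0}\partial_\perp^2h-\partial_\pl h^2/2+f,
\qquad \nabla_t=\partial_t+({\bf v}\cdot\partial).
\label{eq1}
\end{equation}
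The influx $f$ and the velocity are independent Gaussian fields with zero means and
\begin{gather}
\langle f(t,{\bf x})f(t',{\bf x}')\rangle=D_0\,\delta(t-t')\,\delta({\bf x}-{\bf x}'),
\label{force}\\
\langle v_i(t,{\bf x})v_j(t',{\bf x}')\rangle=\delta(t-t')D_{ij}({\bf x}-{\bf x}'),\qquad
D_{ij}({\bf r})=B_0\int_{k>m}\frac{d{\bf k}}{(2\pi)^d}\,
\frac{\delta_{ij}-k_ik_j/k^2}{k^{d+\xi}}\,e^{i{\bf k}\cdot{\bf r}}.
\label{white}
\end{gather}
Eq.~\eqref{white} defines the Kazantsev--Kraichnan ensemble~\cite{Kraichnan,FGV}. Here $m$ is an infrared (IR) cutoff, $\xi<2$, and $\xi=4/3$ mimics Kolmogorov turbulence.

The problem \eqref{eq1}--\eqref{white} was studied with the field theoretic renormalization group (RG) by Antonov, Gulitskiy, Kakin and Kochnev~\cite{AGKK}. In terms of $\ve=4-d$ and $\xi$, their one-loop analysis gives four IR attractive fixed points: ordinary diffusion (FP1; $\ve<0$, $\xi<0$), pure advection (FP2; $\xi>0$, $\xi>\ve/3$), the pure HK regime (FP3; $\ve>0$, $\xi<0$), and a mixed regime (FP4; $0<\xi<\ve/3$). For $\xi=4/3$ both $d=2$ and $d=3$ belong to FP2, where the nonlinearity and the anisotropy were concluded to disappear. The points FP3 and FP4 were discussed further in~\cite{AGKS}. In~\cite{NS1,NS2} the ensemble \eqref{white} was replaced by the stochastic Navier--Stokes (NS) equation, and three-dimensional turbulence again led to pure advection~\cite{NS2}.

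In none of these papers does the renormalized action contain a counterterm of the form $h'\times$(derivatives of ${\bf v}$), where $h'$ is the response field. However, the sand current may include the term $-\kappa\,{\bf n}\,\partial_\pl v_\pl$. It has the same canonical dimension as ${\bf n}h^2/2$ and respects all the symmetries. Its origin is simple: strain deforms the small-scale fluctuations of $h$ and changes the mean current $\langle h^2\rangle/2$. This resembles the anisotropic kinetic alpha effect~\cite{AKA}, in which a large-scale flow modulates small-scale Reynolds stresses. In Eq.~\eqref{eq1} the new term acts as a noise $\kappa\,\partial_\pl^2v_\pl$ with the spectrum $\propto k^{\ve-\xi}$. For $\xi>\ve$ it is stronger at large scales than the white noise $f$.

The plan of the paper is the following. In Sec.~\ref{sec:strain} we calculate the response of the HK model to a uniform strain and find a two-loop ultraviolet (UV) divergence. In Sec.~\ref{sec:ren} we add the corresponding term to the action and show that the extended model is renormalizable. Fixed points are studied in Sec.~\ref{sec:FP}, scaling regimes in Sec.~\ref{sec:scal}. Sec.~\ref{sec:Con} contains the conclusion, and Appendix~\ref{app} contains the one-loop calculation.

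The main result is that the line $\xi=\ve$ splits each of the regions FP1 and FP2 in two, so that there are six regimes. For $\xi>\max(0,\ve)$ the equal-time correlation function behaves as
\begin{equation}
C({\bf r})=\langle h(t,{\bf x}+{\bf r})h(t,{\bf x})\rangle\simeq\kappa_\infty^2\,r^{-2}\,\Psi(\theta),
\label{main}
\end{equation}
where $\theta$ is the angle between ${\bf r}$ and ${\bf n}$, $\kappa_\infty$ is a nonuniversal amplitude generated by the HK nonlinearity, and $\Psi$ is a universal cubic polynomial in $\cos^2\theta$. This regime includes $d=3$, $\xi=4/3$, where the correlations along the tilt are more than a hundred times weaker than across it.

We work within the perturbative RG, and ``exact'' means valid to all orders in $\ve$ and $\xi$. As in~\cite{AGKK}, applying the results at finite $\ve$ and $\xi$ assumes that operators irrelevant near $\ve=\xi=0$ remain irrelevant.

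\section{The HK model in a uniform strain.\label{sec:strain}}

Let us first replace the random velocity by the steady incompressible flow
\begin{equation}
{\bf v}=s\,\sigma{\bf x},\qquad \sigma=\mathrm{diag}\Big(1,-\frac1{d-1},\dots,-\frac1{d-1}\Big),
\label{strain}
\end{equation}
where the first axis is along ${\bf n}$, so that $\partial_\pl v_\pl=s$. As an IR regularization we set $h=0$ at $t=-T$. The statistics of $h$ is homogeneous, and $\langle h\rangle=0$. We need the quantity
\begin{equation}
K=\partial_s\langle h^2(0,{\bf x})\rangle\big|_{s=0}.
\end{equation}
In a slowly varying flow it adds the term $-(K/2)\,\partial_\pl^2v_\pl$ to the right-hand side of the averaged Eq.~\eqref{eq1}. Since $\langle h\rangle=0$, only 1-irreducible diagrams contribute to $K$.

We rescale the coordinates to make $\nu_\pl=\nu_\perp=1$ and, as is usual for critical fluids under shear~\cite{OK}, pass to the co-moving coordinates $e^{-s\sigma t}{\bf x}$. The advection then disappears. The noise is unchanged because the map preserves volume. The diffusivities and the coefficient $\lambda$ of the nonlinearity become functions of $\tau=-t$:
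\begin{equation}
\nu_\pl=e^{2s\tau},\qquad \nu_\perp=e^{-2s\tau/(d-1)},\qquad \lambda=e^{s\tau}.
\label{comove}
\end{equation}

In the one-loop approximation, up to terms of order $s^2$,
\begin{equation}
\langle h^2\rangle=\frac{D_0}{(8\pi)^{d/2}}\int_0^Td\tau\,
(\tau+s\tau^2)^{-1/2}\Big(\tau-\frac{s\tau^2}{d-1}\Big)^{-(d-1)/2}.
\label{oneloop}
\end{equation}
The terms linear in $s$ cancel for every $\tau$, so there is no one-loop contribution to $K$. This holds for any constant diffusivities. Hence the diagram with an inserted counterterm for $\nu_\pl$ also vanishes.

For the next order we use the equations for the equal-time pair and triple correlation functions, $C_{\bf k}$ and $\Theta$. With $\epsilon_{\bf k}=\nu_\pl k_\pl^2+\nu_\perp k_\perp^2$, ${\bf k}+{\bf p}+{\bf q}=0$ and $\int_{\bf p}=\int d{\bf p}/(2\pi)^d$, they read
\begin{equation}
\begin{aligned}
\partial_tC_{\bf k}&=-2\epsilon_{\bf k}C_{\bf k}+D_0+i\lambda k_\pl\int_{\bf p}\Theta,\\
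\partial_t\Theta&=-(\epsilon_{\bf k}+\epsilon_{\bf p}+\epsilon_{\bf q})\Theta
-i\lambda\,(k_\pl C_{\bf p}C_{\bf q}+p_\pl C_{\bf q}C_{\bf k}+q_\pl C_{\bf k}C_{\bf p}).
\end{aligned}
\label{hier}
\end{equation}
The connected four-point function is omitted, as it contributes only in three loops. Iterating Eqs.~\eqref{hier}, we obtain two terms of order $D_0^2$: term I with the vertex factor $k_\pl^2$ and term II with the factor $2k_\pl p_\pl$. Each is an integral over the vertex times $0<\tau_1<\tau_2$ and the noise times $\tau_3,\tau_4\in(\tau_2,T)$.

At $s=0$ the momenta enter through $\exp(-ak^2-bp^2-cq^2)$. Here $a$, $b$, $c$ are the total durations of the lines carrying ${\bf k}$, ${\bf p}$, ${\bf q}$. Let $a'$, $b'$, $c'$ be the same time integrals taken with the weight $\tau$. With $\tau_\pm=\tau_2\pm\tau_1$ they are
\begin{equation}
\begin{array}{llll}
\text{I}: & a=\tau_+, & b=2\tau_3-\tau_+, & c=2\tau_4-\tau_+,\\
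& a'=(\tau_+^2+\tau_-^2)/4, & b'=\tau_3^2-a', & c'=\tau_4^2-a';\\[3pt]
\text{II}: & a=2\tau_3-\tau_-, & b=\tau_-, & c=2\tau_4-\tau_+,\\
& a'=\tau_3^2-b', & b'=\tau_+\tau_-/2, & c'=\tau_4^2-(\tau_+^2+\tau_-^2)/4.
\end{array}
\end{equation}
The Gaussian integral over ${\bf k}$ and ${\bf p}$ equals $(4\pi)^{-d}W^{-d/2}Q$, where
\begin{equation}
W=ab+bc+ca,\qquad Q_{\rm I}=\frac{b+c}{2W},\qquad Q_{\rm II}=-\frac cW .
\end{equation}
By Eq.~\eqref{comove}, the strain replaces $a$ with $a+2sa'$ in the longitudinal direction and with $a-2sa'/(d-1)$ in each transverse one, and likewise for $b$ and $c$. The variations of the $d$ factors $W^{-1/2}$ cancel, as in Eq.~\eqref{oneloop}. What remains comes from $Q$ and from the two factors $\lambda$:
\begin{equation}
K=\frac{D_0^2}{(4\pi)^d}\sum_{\rm I,II}\int d^4\tau\,W^{-d/2}X,\qquad
X=\tau_+Q+2(a'\partial_a+b'\partial_b+c'\partial_c)Q .
\label{K2}
\end{equation}
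In term I we integrate over $a,b,c$ and $0<\tau_-<\min(a,b,c)$. In term II we integrate over $a$, $c>b$ and $b<\tau_+<a$. Both Jacobians equal $1/8$, and
\begin{equation}
\begin{aligned}
X_{\rm I}&=\frac14\left[1-\frac{2bc}{W}-\frac{bc\,(bc+2\tau_-^2)}{W^2}\right],\\
X_{\rm II}&=-\frac{c\,\tau_+}{W}+\frac{c(b+c)(a+b)^2-2b^2c\,\tau_+-ab(c^2-b^2)}{2W^2}.
\end{aligned}
\end{equation}

At $d=4$ the only subdivergence is in term II at $b,c\to0$. It is the one-loop self-energy: at $s=0$ this region reproduces the known coefficient $3/16$ in Eq.~\eqref{gpar} below. In $K$ the subdivergence cancels after the integration over $\tau_+$,
\begin{equation}
\int_b^aX_{\rm II}\,d\tau_+=-\frac{ab\,(a-b)(c^2-b^2)}{2W^2},
\label{tauplus}
\end{equation}
in agreement with the vanishing of the counterterm diagram.\footnote{In Eq.~\eqref{tauplus} the restriction $c<2T-\tau_+$ is replaced by $c<2T$. The added region does not contain the origin. For small $c$ it confines both $\tau_+$ and $a$ to within $c$ of $2T$, so its contribution is finite at $d=4$.}

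Now only the integral over the overall scale diverges. The residue of its pole does not depend on the shape of the cutoff, so we may symmetrize term I in $a,b,c$. Put $b_0=\min(a,b,c)$. The identity $a^2b^2+b^2c^2+c^2a^2=W^2-2abc(a+b+c)$ shows that $\int X_{\rm I}\,d\tau_-$ symmetrizes to
\[
\frac{b_0\,abc\,(a+b+c)}{6W^2}-\frac{b_0^3}{18W}.
\]
We choose $b_0=b$, which gives a factor 3, and measure $a$ and $c$ in units of $b$ in both terms. The scale integral is $\int^Tb^{\ve-1}db=T^\ve/\ve$. Therefore
\begin{equation}
K=\frac{D_0^2\,T^\ve}{8(4\pi)^4}\,\frac{J_{\rm I}+J_{\rm II}}{\ve}+\text{finite},
\end{equation}
where, with $W=ac+a+c$,
\begin{equation}
J_{\rm I}=\int_1^\infty\!\!\int_1^\infty\frac{da\,dc}{W^4}\left[\frac{ac(a+c+1)}2-\frac W6\right],\qquad
J_{\rm II}=-\int_1^\infty\!\!\int_1^\infty\frac{da\,dc}{2W^4}\,a(a-1)(c^2-1).
\end{equation}
In $J_{\rm I}$ we integrate first at fixed $W=(a+1)(c+1)-1$, and in $J_{\rm II}$ first over $a$:
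\begin{equation}
\begin{aligned}
J_{\rm I}&=\int_3^\infty\frac{dW}{W^4}\left[\frac{3W^2-2W-21}{8}-\Big(\frac{5W}3+2\Big)\ln\frac{W+1}4\right]=\frac16\ln\frac43-\frac1{72},\\
J_{\rm II}&=-\int_1^\infty dc\,\frac{c-1}{2}\left[\frac1{3(c+1)^2(2c+1)}+\frac1{6(c+1)(2c+1)^2}\right]=\frac13\ln\frac43-\frac18 .
\end{aligned}
\end{equation}

Restoring the diffusivities multiplies $K$ by $\nu_\pl^{-2}\nu_\perp^{1-d}$. As in~\cite{AGKK}, we define the coupling $g$ by $D_0S_d/(2\pi)^d=g\mu^\ve(\nu_\pl\nu_\perp)^{3/2}$, where $\mu$ is the reference mass and $S_d=2\pi^{d/2}/\Gamma(d/2)$. The result is
\begin{equation}
K=\nu_\pl\,\frac{Jg^2}{32\,\ve}+\text{finite},\qquad
J=J_{\rm I}+J_{\rm II}=\frac12\Big(\ln\frac43-\frac5{18}\Big).
\label{pole}
\end{equation}
The inequality $\ln(1+z)>z-z^2/2$ at $z=1/3$ gives $J>0$.

This pole cannot be absorbed in the parameters of Eq.~\eqref{eq1}. It involves no velocity propagators, so it is present whatever the statistics of ${\bf v}$, in particular in the NS models of~\cite{NS1,NS2}.

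\section{Renormalization of the model with turbulent advection.\label{sec:ren}}

We return to the ensemble \eqref{white} and include the missing term in the action of the equivalent field theory~\cite{Vasiliev}:
\begin{equation}
S=\frac12h'D_0h'+h'\Big(-\nabla_th+\nu_{\pl0}\partial_\pl^2h+\nu_{\perp0}\partial_\perp^2h-\frac12\partial_\pl h^2+\kappa_0\,\partial_\pl^2v_\pl\Big)+S_{\bf v}.
\label{action}
\end{equation}
Integration over $t$ and ${\bf x}$ is implied, and $S_{\bf v}$ is the Gaussian weight of ${\bf v}$. The original problem is the case $\kappa_0=0$. The term with $\kappa_0$ is treated as a vertex. The renormalized couplings are $g$ and
\begin{equation}
x=\frac{B_0S_d}{(2\pi)^d\mu^\xi\nu_\perp},\qquad u=\frac{\nu_\pl}{\nu_\perp},\qquad y=\frac{\kappa}{\nu_\pl}.
\end{equation}
Canonical dimensions are listed in Table~\ref{tab1}. The model is logarithmic at $\ve=\xi=0$. We use the minimal subtraction (MS) scheme with $\ve$ and $\xi$ of the same order.

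\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$F$ & $h'$ & $h$, ${\bf v}$ & $\nu_\pl$, $\nu_\perp$, $\kappa$ & $g\mu^\ve$ & $x\mu^\xi$ & $g,x,u,y$ & $\mu$, $m$\\ \hline
$d_F^\omega$ & $-1$ & $1$ & $1$ & $0$ & $0$ & $0$ & $0$\\ \hline
$d_F^k$ & $d+1$ & $-1$ & $-2$ & $\ve$ & $\xi$ & $0$ & $1$\\ \hline
$d_F$ & $d-1$ & $1$ & $0$ & $\ve$ & $\xi$ & $0$ & $1$\\ \hline
\end{tabular}
\caption{Frequency, momentum and total ($d_F=d_F^k+2d_F^\omega$) dimensions in the model \eqref{action}.}
\label{tab1}
\end{table}

The new vertex preserves the three symmetries that restrict the counterterms~\cite{AGKK}:
\begin{itemize}
\item[(i)] the reflection $x_\pl\to-x_\pl$, under which $h$, $h'$ and $v_\pl$ change sign;
\item[(ii)] the Galilean transformation ${\bf x}\to{\bf x}+{\bf U}t$, ${\bf v}\to{\bf v}-{\bf U}$;
\item[(iii)] the tilt transformation ${\bf x}\to{\bf x}+Ut{\bf n}$, $h\to h-U$, which leaves $S_{\bf v}$ invariant because ${\bf v}$ is white in time.
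\end{itemize}
In every vertex a derivative can be moved onto $h'$. The real divergence index of a 1-irreducible function with $N_{h'}$, $N_h$ and $N_v$ legs is thus $6-4N_{h'}-N_h-N_v$. Divergences require $N_{h'}=1$, and the counterterm $h'\partial_th$ cannot appear.

Consider a diagram with one external $h'$, and call the vertex carrying it the root. Every vertex has exactly one $h'$ leg, and closed circuits of retarded lines vanish. Hence every vertex is joined to the root by a chain of retarded lines. The root cannot be the $\kappa$ vertex, since the diagram would be 1-reducible. Two cases remain.

Suppose the root is an advection vertex. Its ${\bf v}$ leg must be internal, and the other end of this velocity line is simultaneous with the root. The retarded chain between the two ends has zero duration, so it contributes only if it is a single line. If the second vertex is a $\kappa$ vertex, the diagram is a vanishing tadpole. If it is an advection vertex, 1-irreducibility forces its remaining $h$ leg to be external. Only the one-loop eddy diffusivity diagram survives, just as for a passive scalar~\cite{AAV}. It adds $3x\nu_\perp/(8\xi)$ to both diffusivities.

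Suppose the root is an HK vertex. The counterterm is then $\partial_\pl h'$ times a local expression of dimension at most two. By (i) and axial symmetry, the nonconstant candidates are
\[
h^2,\quad hv_\pl,\quad v_\pl^2,\quad {\bf v}^2,\quad \partial_\pl h,\quad
\partial_\pl v_\pl=-(\partial_\perp\cdot{\bf v}_\perp).
\]
The first is excluded by (iii), and the next three by (ii). The last two reproduce terms of the action.

The model \eqref{action} is therefore renormalizable. The fields, $D_0$ and $B_0$ are not renormalized, and
\begin{equation}
\nu_{\pl0}=\nu_\pl Z_\pl,\qquad \nu_{\perp0}=\nu_\perp Z_\perp,\qquad
\kappa_0=\kappa+\nu_\pl Z_\kappa .
\end{equation}
The first case above gives $Z_\perp=1-3x/(8\xi)$ exactly. Finiteness of $\kappa_0-K/2$ and Eq.~\eqref{pole} give $Z_\kappa=Jg^2/(64\ve)+\dots$ The renormalization of $\kappa$ is inhomogeneous, so the subspace $\kappa=0$ is not preserved.

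We also need to know which orders are absent from $Z_\pl$ and $Z_\kappa$. Followed backward in time, the two $h$ legs of an HK root form a tree. Its branches end on $f$, on $\kappa$ vertices, or on external legs $h$, and a tree with $n$ HK vertices has $n+1$ ends. A pair of ends on $f$ gives a factor $g$. An end on a $\kappa$ vertex gives a factor $y$, and its velocity line must be internal, which brings at least one factor $x$. It follows that such diagrams contribute $O(g,xy)$ to $Z_\pl$ and $O(g,xy^2)$ to $Z_\kappa$.

Finally, at $y=0$ the terms of $Z_\kappa$ linear in $g$ vanish to all orders in $x$. They have only one HK vertex, so they are given by $\langle h^2\rangle$ in the linear model. In that model the pair correlation function obeys Kraichnan's closed equation~\cite{Kraichnan,FGV}. With the strain \eqref{strain} added, it reads $\partial_tC+(M+sA)C=D_0\delta({\bf r})$, where
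\begin{equation}
M=-2\nu_\pl\partial_\pl^2-2\nu_\perp\partial_\perp^2-S_{ij}\partial_i\partial_j,\qquad
A=(\sigma{\bf r})\cdot\partial,\qquad S_{ij}=D_{ij}(0)-D_{ij}({\bf r}).
\label{M}
\end{equation}
The operator $M$ is symmetric because $\partial_iS_{ij}=0$, and $A$ is antisymmetric because $\mathrm{tr}\,\sigma=0$. Transposition then shows that
\begin{equation}
\langle h^2\rangle=D_0\int_0^Td\tau\,\langle\delta|\,e^{-\tau(M+sA)}\,|\delta\rangle
\end{equation}
is even in $s$. It does not contribute to $K$.

\section{Fixed points of the extended model.\label{sec:FP}}

Let $\widetilde{\cal D}_\mu$ denote $\mu\partial_\mu$ at fixed bare parameters. We put $\gamma_{\pl,\perp}=\widetilde{\cal D}_\mu\ln Z_{\pl,\perp}$ and $\widetilde{\cal D}_\mu\kappa=\nu_\pl\rho$. The $\beta$ functions are
\begin{equation}
\begin{aligned}
\beta_g&=g\big(-\ve+\tfrac32\gamma_\pl+\tfrac32\gamma_\perp\big), & \beta_x&=x(-\xi+\gamma_\perp),\\
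\beta_u&=u(\gamma_\perp-\gamma_\pl), & \beta_y&=y\gamma_\pl+\rho .
\end{aligned}
\label{beta}
\end{equation}
By Sec.~\ref{sec:ren}, to all orders
\begin{equation}
\gamma_\perp=\frac38x,\qquad \gamma_\pl=\frac{3x}{8u}+O(g,xy),\qquad
\rho=\frac{J}{32}\,g^2+O(g^3,g^2x,gxy,xy^2).
\label{exact}
\end{equation}

The Gaussian points FP1 have $g^*=x^*=0$ and arbitrary $u^*$, $y^*$. The nonzero eigenvalues of the stability matrix are $-\ve$ and $-\xi$, so these points attract for $\ve<0$, $\xi<0$.

The point FP2 is
\begin{equation}
g^*=y^*=0,\qquad x^*=8\xi/3,\qquad u^*=1 .
\end{equation}
To first order in the deviations from it, Eqs.~\eqref{beta} and \eqref{exact} give
\begin{equation}
\beta_g=(3\xi-\ve)g,\qquad \beta_y=\xi y,\qquad \beta_x=\xi\,\delta x,\qquad
\beta_u=\xi\,\delta u+O(g,y).
\label{lin}
\end{equation}
The stability matrix is triangular, with the exact eigenvalues $3\xi-\ve$, $\xi$, $\xi$, $\xi$. Thus FP2 attracts for $\xi>0$, $\xi>\ve/3$, and the one-loop boundaries of this region found in~\cite{AGKK} have no corrections.

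The full one-loop functions are derived in Appendix~\ref{app}. There we show that for $\xi\ne0$, $\xi\neq\ve/3$ they admit no other fixed point with finite $u$ and $y$. Their $y$-dependent terms all vanish at $1/u=0$. In this approximation the points FP3 and FP4, which lie at $1/u=0$, keep the coordinates and stability regions given in~\cite{AGKK}. The direction $y$ is stable there, with the eigenvalue $3g^*/16$. We have nothing to add about the scaling at these two points.

\section{Scaling regimes and critical dimensions.\label{sec:scal}}

At FP1 and FP2 the critical dimension of frequency is $\Delta_\omega=2-\gamma_\perp^*$, that is, $2$ and $2-\xi$ respectively. We define the dimension of the height by $C\propto r^{-2\Delta_h}$. The RG equation and Table~\ref{tab1} give
\begin{equation}
C({\bf r})=\bar\nu_\perp^2\,r^{-2}\,\Phi(\theta;\bar g,\bar x,\bar u,\bar y),
\label{RGrep}
\end{equation}
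where the bars mark running parameters at the momentum scale $1/r$. We have put $m=0$. This limit is regular, because the symmetries (ii) and (iii) remove sweeping from equal-time functions, and all composite operators have positive dimensions for small $\ve$ and $\xi$.

The values $\Delta_h=1$ at FP1 and $\Delta_h=1-\xi$ at FP2 obtained in~\cite{AGKK} describe the prefactor in Eq.~\eqref{RGrep}. But $\Phi$ vanishes at these points, so the approach to them matters (cf.\ Appendix~A of~\cite{AGKS}). Counting the ends of the trees as in Sec.~\ref{sec:ren}, we have
\begin{equation}
\Phi=\bar g\,\Phi_1+\bar x\bar y^2\,\Phi_2+\dots,
\label{Phi}
\end{equation}
where $\Phi_{1,2}$ depend on $\theta$, $\bar x$ and $\bar u$. These two terms are the diagrams without HK vertices. The omitted ones vanish relative to their sum as $r\to\infty$. The regime is decided by which of the two terms is larger.

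At FP1 the parameters $\bar\nu_{\pl,\perp}$ and $\bar\kappa$ tend to constants, while $\bar g\propto r^\ve$ and $\bar x\propto r^\xi$. The ratio of the second term to the first grows as $r^{\xi-\ve}$.

At FP2 we have $\bar\nu_{\pl,\perp}\propto r^\xi$ and $\bar g\propto r^{\ve-3\xi}$. Eqs.~\eqref{beta} and \eqref{exact} give $\bar y=O(r^{-\xi}+\bar g^2)$, up to a logarithm when the two powers coincide. For $\xi<\ve$ this means $\bar y^2\ll\bar g$. For $\xi>\ve$ the right-hand side of
\begin{equation}
r\,\partial_r\bar\kappa=-\bar\nu_\pl\,\bar\rho
\label{kflow}
\end{equation}
is $O(r^{2\ve-5\xi}+r^{\ve-3\xi}+r^{-\xi})$ and decays as a power. Therefore $\bar\kappa$ has a finite limit $\kappa_\infty$, and the ratio of the two terms in Eq.~\eqref{Phi} is again proportional to $\kappa_\infty^2r^{\xi-\ve}$.

Provided $\kappa_\infty\neq0$, we arrive at the classification in Table~\ref{tab2} and Fig.~\ref{fig}. It rests only on the exact relations \eqref{exact}, so its exponents and the boundary $\xi=\ve$ have no higher-order corrections.

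\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Regime & Region & $\Delta_\omega$ & $\Delta_h$ & Leading source\\ \hline
FP1a & $\xi<\ve<0$ & $2$ & $(d-2)/2$ & noise $f$\\ \hline
FP1b (new) & $\ve<\xi<0$ & $2$ & $1-\xi/2$ & strain\\ \hline
FP2a & $\ve/3<\xi<\ve$ & $2-\xi$ & $(d-2+\xi)/2$ & noise $f$\\ \hline
FP2b (new) & $\xi>\max(0,\ve)$ & $2-\xi$ & $1$ & strain\\ \hline
\end{tabular}
\caption{The four regimes governed by the points FP1 and FP2.}
\label{tab2}
\end{table}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.4]
\draw[->,thick] (-1.7,0)--(3.1,0) node[right]{$\ve$};
\draw[thick] (0,-1.4)--(0,0);
\draw[->,gray] (0,0)--(0,2.1) node[above,black]{$\xi$};
\draw[thick] (0,0)--(3,1) node[right]{$\xi=\ve/3$};
\draw[very thick,dashed] (-1.4,-1.4)--(2,2) node[right]{$\xi=\ve$};
\node at (-0.45,-1.1){FP1a}; \node at (-1.2,-0.35){FP1b};
\node at (-0.8,1){FP2b}; \node at (1.5,0.85){FP2a};
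\node at (2.3,0.33){FP4}; \node at (1.5,-0.7){FP3};
\fill (1,1.333) circle(1.2pt) node[above]{$d=3$};
\fill (2,1.333) circle(1.2pt) node[right]{$d=2$};
\end{tikzpicture}
\caption{The six regimes. The dashed boundary is new. The dots mark $\xi=4/3$.}
\label{fig}
\end{figure}

Let us show that $\kappa_\infty\ne0$ even when $\kappa_0=0$. We give two independent calculations.

First take the white noise \eqref{force} and $\xi>\ve>0$. Then $\bar g$ and $\bar x$ vanish in the UV limit, and $\kappa_0=0$ means $\bar\kappa\to0$ as $r\to0$. Along a trajectory with $\bar g,\bar x=O(\ve)$ and $\bar u=O(1)$, Eq.~\eqref{kflow} gives $\bar y=O(\ve)$. All the corrections to $\rho$ in Eq.~\eqref{exact} are then $O(\ve^3)$, and in the leading order
\begin{equation}
\kappa_\infty=-\frac{J}{32}\int_0^\infty\frac{dr}r\,\bar\nu_\pl\bar g^2
=-\frac{J}{32}\left(\frac{D_0S_d}{(2\pi)^d}\right)^{2}\int_0^\infty\frac{dr}{r}\,
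\frac{r^{2\ve}}{\bar\nu_\pl^2\,\bar\nu_\perp^3}<0 .
\label{kinf}
\end{equation}
The integral converges at both ends. A finite redefinition $\kappa\to\kappa+\text{const}\cdot g\nu_\pl$ does not change $\kappa_\infty$, since $\bar g\bar\nu_\pl$ vanishes at both ends. So the result is not an artifact of the MS scheme.

The second calculation needs no expansion in $\ve$ or $\xi$. Let the noise have a finite correlation length, so that $\delta({\bf r})$ in Eq.~\eqref{force} is replaced by a smooth, even, axially symmetric function $R({\bf r})$ with unit integral. For $\xi\le0$ we also give the velocity a UV cutoff. To first order in $D_0$, the coefficient $K$ is determined by the stationary equation $(M+sA)C=D_0R$. Let $G=M^{-1}\delta$. Using the symmetry of $M$ and the antisymmetry of $A$, we find
\begin{equation}
\kappa_\infty=-\frac K2=-\frac{D_0}2\int d{\bf r}\,Y({\bf r})R({\bf r})+O(D_0^2),\qquad Y=M^{-1}AG .
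\label{kR}
\end{equation}
At large distances $G\propto r^{2-d-\xi}$ for $\xi>0$ and $G\propto r^{2-d}$ for $\xi<0$. Hence the integral defining $Y$ converges throughout both new regions.

The function $Y$ is even and axially symmetric, and it is not identically zero. Otherwise $AG=0$, and $G$ would be constant along the streamlines of the flow \eqref{strain}. All of them reach infinity, where $G\to0$, so $G$ would vanish. Thus the first-order term in Eq.~\eqref{kR} is nonzero unless $R$ satisfies one nontrivial linear constraint. In particular, at $d=3$ and $\xi=4/3$ a weak noise of generic shape produces $\kappa_\infty\neq0$.

It remains to find the scaling functions. The two terms kept in Eq.~\eqref{Phi} sum to the correlation function of the linear model with the force $f+\kappa_\infty\partial_\pl^2v_\pl$. This force is correlated with the advecting field, but the cross terms in the equation for $C$ are proportional to $\langle\partial h\rangle=0$. Therefore
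\begin{equation}
MC=D_0\,\delta({\bf r})-\kappa_\infty^2\,\partial_\pl^4S_{\pl\pl}({\bf r}).
\label{closed}
\end{equation}
In the regime FP1b the operator $M$ reduces to the diffusion operator with the limiting values $\bar\nu_{\pl,\perp}$, and the spectrum is
\begin{equation}
C_{\bf k}\simeq\frac{\kappa_\infty^2B_0\,k_\pl^4k_\perp^2}{2k^{d+\xi+2}\,(\bar\nu_\pl k_\pl^2+\bar\nu_\perp k_\perp^2)} .
\end{equation}

For $0<\xi<2$ and $m\to0$ we have
\begin{equation}
S_{ij}=B_1r^\xi\Big[(d-1+\xi)\delta_{ij}-\xi\frac{r_ir_j}{r^2}\Big],\qquad
B_1=\frac{B_0\,|\Gamma(-\xi/2)|}{(d+\xi)\,2^{d+\xi}\pi^{d/2}\,\Gamma(\eta)},\qquad \eta=\frac{d+\xi}2,
\end{equation}
and this term dominates $M$ at large $r$. On a spherical harmonic ${\cal Y}_l$ of degree $l$ it acts as~\cite{Fairhall}
\begin{equation}
S_{ij}\partial_i\partial_j\,r^a{\cal Y}_l=B_1\big[(d-1)a(a+d-2+\xi)-(d-1+\xi)\,l(l+d-2)\big]r^{a+\xi-2}{\cal Y}_l .
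\label{harm}
\end{equation}
In the regime FP2a the first source in Eq.~\eqref{closed} dominates. It gives the isotropic tail known for a passive scalar beyond the forcing scale~\cite{Celani}:
\begin{equation}
C\simeq\frac{D_0\,r^{2-d-\xi}}{(d-1)(d-2+\xi)B_1S_d}.
\label{iso}
\end{equation}
For $d=2$, $\xi=4/3$ this is an isotropic decay as $r^{-4/3}$.

In the regime FP2b the second source, which scales as $r^{\xi-4}$, dominates. Its integral with the Green function of $M$ converges at small distances, since $d+\xi>4$, and at large distances. The leading part of $C$ is therefore homogeneous of degree $-2$. At $a=-2$ the bracket in Eq.~\eqref{harm} equals $-\Lambda_l$, where
\begin{equation}
\Lambda_l=2(d-1)(d+\xi-4)+(d-1+\xi)\,l(l+d-2)>0,
\end{equation}
so the homogeneous solution is unique.

The Fourier transform of this source is $\kappa_\infty^2B_0k^{4-d-\xi}\cos^4\vartheta\sin^2\vartheta$, where $\vartheta$ is the angle between ${\bf k}$ and ${\bf n}$. We expand it in zonal harmonics, $\cos^4\vartheta\sin^2\vartheta=\sum_{j=0}^3f_{2j}{\cal Y}_{2j}(\vartheta)$, and use the standard formula~\cite{SW}
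\begin{equation}
\int_{\bf k}e^{i{\bf k}\cdot{\bf r}}k^{-\beta}{\cal Y}_l(\vartheta)
=\frac{i^l\,\Gamma\big(\frac{d+l-\beta}2\big)}{2^\beta\pi^{d/2}\,\Gamma\big(\frac{l+\beta}2\big)}\,r^{\beta-d}\,{\cal Y}_l(\theta)
\label{FT}
\end{equation}
with $\beta=d+\xi-4$. Dividing each harmonic by $B_1\Lambda_l$, we obtain Eq.~\eqref{main} with
\begin{equation}
\Psi(\theta)=\sum_{j=0}^3\psi_{2j}\,{\cal Y}_{2j}(\theta),\qquad
\psi_{2j}=(-1)^j\,\frac{8\xi(d+\xi)\,f_{2j}}{\Lambda_{2j}}\,
\frac{\Gamma(j+2-\xi/2)\,\Gamma(\eta)}{\Gamma(1-\xi/2)\,\Gamma(\eta+j-2)} .
\label{Psi}
\end{equation}
The amplitude $B_0$ has cancelled, and $\Psi$ depends only on $d$ and $\xi$.

For $d=3$ the harmonics are the Legendre polynomials $P_l(\cos\theta)$, and
\[
(f_0,f_2,f_4,f_6)=\Big(\frac2{35},\ \frac2{21},\ -\frac{32}{385},\ -\frac{16}{231}\Big).
\]
At $\xi=4/3$ we have $\Lambda_l=[4+10\,l(l+1)]/3$, so that
\begin{equation}
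\Psi=\frac{52}{405}-\frac{26}{243}P_2-\frac{13312}{227205}P_4+\frac{5120}{141669}P_6 .
\label{Psi3}
\end{equation}
As a check, on the axis $\theta=0$ one has $S_{\pl\pl}=2B_1r^{4/3}$. Direct differentiation in Eq.~\eqref{closed} then requires $\sum_l\Lambda_l\psi_l=-80/81$, which the coefficients \eqref{Psi3} satisfy.

Across the tilt $\Psi(\pi/2)\approx0.149$, while along it $\Psi(0)\approx-0.001$. By Eq.~\eqref{FT} with $\beta=1$, the spectrum is
\begin{equation}
C_{\bf k}\simeq\frac{2\pi^2\kappa_\infty^2}{k}\,\big[0.1284+0.0535P_2-0.0220P_4-0.0113P_6\big],
\end{equation}
which is positive in all directions. Pure advection would instead give the isotropic spectrum $\propto k^{-2/3}$.

For a passive scalar with a short-range anisotropic force of nonzero integral, anisotropy at large scales is only a correction to Eq.~\eqref{iso}~\cite{Celani}. Here it enters the leading term, although the force $f$ and the flow are both isotropic.

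\section{Conclusion.\label{sec:Con}}

We have reconsidered the Hwa--Kardar sandpile in the Kazantsev--Kraichnan flow. Its renormalization requires a current proportional to the longitudinal strain rate. The counterterm is invisible at one loop and first appears with the two-loop coefficient \eqref{pole}. With this term included, the model \eqref{action} is renormalizable.

The four regimes of~\cite{AGKK} are replaced by six. For $\xi>4-d$ the HK nonlinearity is irrelevant at large scales, but at smaller scales it has already converted the strain of the flow into an anisotropic long-range noise. That noise determines the asymptotic behavior. For $\xi>0$ it gives $\Delta_h=1$ and the universal angular function \eqref{Psi}.

At the Kolmogorov value $\xi=4/3$ the two physical dimensions lie in different regimes. For $d=2$ isotropy is restored, as predicted in~\cite{AGKK}, with $C\propto r^{-4/3}$. For $d=3$ it is not, and $C\propto r^{-2}\Psi(\theta)$ with $\Psi$ from Eq.~\eqref{Psi3}. The isotropic term \eqref{iso} is then smaller only by a factor $\propto r^{-1/3}$, so the crossover is slow.

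The amplitude $\kappa_\infty$ is not universal. We have shown that it is nonzero for white noise in the leading order in $\ve$ and $\xi$, and for a weak generic short-range noise at finite $\ve$ and $\xi$. We have not calculated its value at $d=3$. The same counterterm is required when the velocity obeys the NS equation, and its consequences there remain to be worked out.

\appendix
\section{One-loop RG functions.\label{app}}

Put $d=4$, $\xi=0$, and consider the fluctuation $\varphi$ of the height about the slope $h=qx_\pl$ in the flow \eqref{strain}. The linearized equation for $\varphi$ contains the force $f+(\kappa\partial_\pl^2-q)v_\pl$, where ${\bf v}$ is the random part of the velocity. The spectrum of $\varphi$ therefore obeys
\begin{equation}
\big[2\epsilon_{\bf k}+q-qk_\pl\partial_{k_\pl}-s(\sigma{\bf k})\cdot\partial_{\bf k}\big]C_{\bf k}
=D_0+B_0(\kappa k_\pl^2+q)^2\,k^{-4}\sin^2\vartheta .
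\end{equation}
Let $F$ be the right-hand side at $q=0$, and let $p=\nu_\pl k_\pl^2/\epsilon_{\bf k}$. We expand to first order in $q$ and $s$ and integrate by parts, which does not affect the logarithmic divergence. The change in the mean current is
\begin{equation}
\frac{\delta\langle\varphi^2\rangle}2=\int_{\bf k}\left\{\frac{F}{4\epsilon_{\bf k}^2}
\Big[\frac{4p-1}3\,s-(1-p)\,q\Big]+\frac{B_0\,y\,p\sin^2\vartheta}{2k^4}\,q\right\}
\equiv-\delta\nu_\pl\,q-\delta\kappa\,s .
\end{equation}
In the part proportional to $D_0$ a rescaling of momenta replaces $p$ by $1/4$. In the other part $F/\epsilon_{\bf k}^2=B_0y^2p^2k^{-4}\sin^2\vartheta$. Let $a_n(u)$ be the average of $p^n\sin^2\vartheta$ over the unit sphere. Adding the eddy diffusivity, we obtain
\begin{align}
\gamma_\pl&=\frac3{16}g+\frac{x}{2u}\Big[\frac34-ya_1+\frac{y^2}2(a_2-a_3)\Big],
\label{gpar}\\
\rho&=\frac{xy^2}{12u}(4a_3-a_2).
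\end{align}
At $y=0$ these agree with~\cite{AGKK}. Since $0\le p\le1$, the $a_n$ are bounded, and the terms with $y$ vanish as $u\to\infty$.

Now let $\xi\neq0$, $\xi\ne\ve/3$, and look for a fixed point with finite $u>0$ and $y$. If $x=0$, then $\beta_u=0$ forces $g=0$, which is FP1. If $x\ne0$, then $\gamma_\pl=\gamma_\perp=\xi$, so $\beta_g=0$ again forces $g=0$. The choice $y=0$ gives FP2.

For $y\ne0$, put $b=a_2-a_3>0$ and $e=4a_3-a_2$. The equations $\beta_y=\beta_u=0$ become
\begin{equation}
ye=-\frac{9u}2,\qquad \frac{3u}4=\frac34-ya_1+\frac{y^2b}2 .
\label{nofp}
\end{equation}
From $0\le p\le1$ and $p\sin^2\vartheta\le u\cos^2\vartheta$ we have $-b\le e\le3a_1$ and $b\le a_1\le u/4$.

If $e>0$, then $-ya_1\ge3u/2$. If $e<0$, then $yb\ge9u/2$ and $y\ge18$, so $-ya_1+y^2b/2\ge2uy\ge36u$. In both cases the second of Eqs.~\eqref{nofp} fails, and there is no such fixed point.

\end{document}
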